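# Giraud and Lawvere axioms for compact Hausdorff spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove constructively that the categories of compact Hausdorff locales over a locale are exactly the complete well-powered pretoposes in which cofiltered limits preserve epimorphisms and every object is a subquotient of a power of 2. This gives the constructive characterisation of compact Hausdorff locales asked for by Borlido, Karazeris, Reggio and Tsamis. We then give, in ZFC, a finite first-order theory whose only cocomplete models are sets and compact Hausdorff spaces. Its choice axiom is redundant if there is no measurable cardinal, and is not redundant if there is a strongly compact cardinal. We deduce the corresponding theorems for compact ordered spaces and locales.

## 1. Introduction

The category **Set** has two classical axiomatisations. Giraud's uses exactness properties, is constructive, and extends to sheaves on any locale. Lawvere's [12] consists of finitely many first-order axioms together with completeness. We give axiomatisations of both kinds for compact Hausdorff spaces.

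### Previous results

Richter [18] characterised the category **KH** of compact Hausdorff spaces using Börger's theorem [3] on the ultrafilter monad. Marra and Reggio [17] proved that **KH** is the only non-degenerate well-pointed pretopos that has copowers of 1 and is *filtral*. This means that every object is covered by one whose subobjects correspond to the filters of its complemented subobjects. Marquès and Reggio [16] proved the poset-enriched analogue for the category **KOrd** of compact ordered spaces. All these results are non-constructive and postulate compactness. Filtrality, which quantifies over arbitrary filters, is not a first-order axiom.

Borlido, Karazeris, Reggio and Tsamis [4] showed constructively that filtral pretoposes satisfying further conditions embed in the category **CHLoc** of compact Hausdorff locales. Their criterion for the embedding to be an equivalence quantifies over all Boolean algebras, and they state that "the problem of obtaining a satisfactory constructive characterisation of **CHLoc** remains open". More recently, Manuell and Wrigley [15] constructed classifying groupoids for compact Hausdorff bundles and called for a theory of "dual toposes".

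### A dual Giraud theorem

Write 2 = 1 + 1. A *subquotient* is a quotient of a subobject.

**Definition.** A pretopos is *pro-exact* if it is well-powered, has small limits, and cofiltered limits of epimorphisms are epimorphisms. It is *localic* if every object is a subquotient of a power 2^I. A *morphism* of pro-exact pretoposes is a functor preserving small limits, finite coproducts and epimorphisms.

For a locale X, let **CH**(X) be the category of proper separated locale maps Y → X. These are the compact Hausdorff locales in the topos Sh(X). In particular **CH**(1) = **CHLoc**.

**Theorem A** (constructive).

1. A category is equivalent to **CH**(X) for some locale X if and only if it is a localic pro-exact pretopos. The frame of X is Sub(1)^op.
2. For every pro-exact pretopos 𝓛, isomorphism classes of morphisms **CH**(X) → 𝓛 correspond bijectively to frame maps O(X) → Sub_𝓛(1)^op. These morphisms have no non-trivial automorphisms. In particular, **CHLoc** is the initial pro-exact pretopos.
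3. Up to equivalence, **CHLoc** is the only localic pro-exact pretopos in which the map p ↦ ⋂{0 | p}, from truth values to subobjects of 1, is bijective.

Classically, the last condition says that 1 has exactly two subobjects. Part 3 is our answer to the problem of [4]. It assumes no filtrality, no separation property of subobject lattices and no supply of points. Part 1 mirrors Giraud's description of the toposes Sh(X), with limits in place of colimits and powers of 2 in place of copowers of 1. Corollary 2.5 extends it to actions of groupoids.

### An elementary theory

A *point* of an object A is a morphism 1 → A. Consider these axioms.

- **(P)** The category is a pretopos, and 0 ≇ 1.
- **(W)** A subobject of A that contains all points of A equals A.
- **(H)** For distinct points a, b of A there are subobjects F, G with F ∪ G = A, a ∉ G and b ∉ F.
- **(M)** For every epimorphism A → B, there is a minimal subobject of A whose image is B.

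They amount to finitely many first-order sentences in the language of categories. In **Set**, axiom (M) is the axiom of choice. In **KH**, it is the existence of irreducible restrictions used by Gleason [5].

Call a category a *model* if it is locally small, satisfies (P) and (W), and has all small copowers of 1. Models are automatically complete and cocomplete.

**Theorem B** (ZFC). A model satisfying (M) is either equivalent to **Set** or pro-exact. Up to equivalence, exactly two models satisfy both (H) and (M), namely **Set** and **KH**.

Adding the sentence "some subobject has no complement" therefore characterises **KH**. Whether (M) is needed turns out to depend on large cardinals. For an infinite regular cardinal ρ, an ultrafilter is *ρ-indecomposable* if every map from its underlying set to ρ is bounded on some member of the ultrafilter.

**Theorem C** (ZFC).

1. If there is no measurable cardinal, then **Set** and **KH** are the only models satisfying (H). More precisely, a third such model yields a measurable cardinal κ such that every regular λ ≥ κ carries a uniform ultrafilter that is κ-complete or κ-indecomposable.
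2. If there is a strongly compact cardinal, then there is a third model satisfying (H).

By Ketonen's theorem [10], a measurable κ is strongly compact exactly when every regular λ ≥ κ carries a uniform κ-complete ultrafilter. We do not close the remaining gap between the two parts.

### Ordered spaces

For a pretopos 𝓔, let Ord(𝓔) be the poset-enriched category of its internal posets. Thus Ord(**Set**) = **Pos** and Ord(**KH**) = **KOrd**. In a poset-enriched pretopos we read "subobject" as "embedding" and "epimorphism" as "surjection", in the sense of [16].

**Theorem D.** Let 𝒦 be a poset-enriched pretopos.

1. (Constructive.) 𝒦 ≃ Ord(**CH**(X)) for some locale X if and only if 𝒦 is well-powered, has small conical limits, cofiltered limits preserve surjections, and every object is a subquotient of a power of 1 + 1. Here O(X) ≅ Sub(1)^op.

Now work in ZFC. Suppose that 𝒦 is non-degenerate, that 1 is a discrete generator, and that (H) holds.

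2. If (M) holds, or if there is no measurable cardinal, then 𝒦 is equivalent to **Pos** or **KOrd**.
3. 𝒦 ≃ **KOrd** if and only if every non-empty object has a maximal point.

So the order-filtrality axiom of [16] can be replaced by two first-order sentences.

## 2. Pro-exact pretoposes

This section uses neither excluded middle nor choice. As usual in this setting, limits, coproducts, quotients and representatives of subobjects are given as operations.

### Background on locales

A locale map f is *proper* if f_∗ preserves directed joins and f_∗(u ∨ f^∗v) = f_∗u ∨ v. A proper map is surjective exactly when f_∗0 = 0. A map is *separated* if its diagonal is closed. We use three known facts.

**(L1)** Proper maps, separated maps and proper surjections are stable under composition and pullback. Every morphism of **CH**(X) is proper and separated. See [20] and [7, C3.2].

**(L2)** In any topos, the compact Hausdorff locales form a pretopos that is closed under limits and finite coproducts of locales. Its subobjects are the closed sublocales, and its epimorphisms are the surjections. Each object is canonically a quotient of a Stone locale, its Gleason cover. See [19, 9] and the summary in [4, §§2–3]. We apply this in Sh(X), that is, to **CH**(X).

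**(L3)** Let Y = lim Y_i be a cofiltered limit of locales, with projections p_i and transition maps p_α for α: j → i. Then u ↦ ((p_i)_∗u)_i is an order isomorphism from O(Y) onto the set of families (u_i) satisfying (p_α)_∗u_j = u_i for all α. Indeed, filtered colimits of frames are computed in suplattices, and colimits of suplattices are limits along the right adjoints [8].

We also use that every set I is the filtered colimit of all maps n → I from finite cardinals. Hence an I-indexed product is a cofiltered limit of finite products, even when I does not have decidable equality. In particular, products of epimorphisms in a pro-exact pretopos are epimorphisms.

**Lemma 2.1.** **CH**(X) is pro-exact.

*Proof.* By (L2), only the condition on epimorphisms needs proof. For a cofiltered diagram with proper transition maps we have

$$(p_i)_*0=\bigvee_{\alpha\colon j\to i}(p_\alpha)_*0. \tag{1}$$

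Indeed, these joins are directed, so by properness and cofilteredness they form a compatible family as in (L3). It lies below every compatible family, so it corresponds to 0.

Let f: Y → Z be a cofiltered limit of surjections f_i: Y_i → Z_i. Write q_i and q_α for the structure maps of Z. By (1),

$$(q_i)_*f_*0=(f_i)_*(p_i)_*0=\bigvee_\alpha (f_i)_*(p_\alpha)_*0=\bigvee_\alpha (q_\alpha)_*(f_j)_*0=\bigvee_\alpha (q_\alpha)_*0=(q_i)_*0.$$

So f_∗0 = 0 by (L3). Since f is proper, it is surjective. ∎

**Lemma 2.2.** Every Y in **CH**(X) is canonically a subquotient of a power of 2.

*Proof.* The Gleason cover is a surjection Spec B → Y, where B is a Boolean algebra in Sh(X). Let I be the set of all local sections of B, and let U_i be the domain of i ∈ I. The sheaf F = ∐ U_i maps onto B and is a subsheaf of the constant sheaf ΔI.

Write Fr for the free Boolean algebra functor. Then Spec B is a closed sublocale of Spec Fr(F), and Spec Fr(ΔI) is the power 2^I in **CH**(X).

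The functor Fr preserves monomorphisms F ⊆ G, by the following internal argument. Suppose an element of Fr(F), represented by a: n → F and t ∈ Fr(n), vanishes in Fr(G). Since Fr preserves filtered colimits, the composite n → G factors as n → m → G with t vanishing in Fr(m). The image m′ of n → m is a finite cardinal, and it maps into F. Since Fr(m′) → Fr(m) is injective, t already vanishes in Fr(m′), hence in Fr(F).

Thus 2^I → Spec Fr(F) is a surjection. The inverse image of Spec B is a subobject of 2^I that maps onto Y. ∎

### The locale of an object

Fix a pro-exact pretopos 𝒦.

**Lemma 2.3.** The formulas O|A| = Sub(A)^op and |f|^∗ = f⁻¹ define a functor |−|: 𝒦 → **Loc**. It identifies subobjects of A with closed sublocales of |A|, and sends epimorphisms to surjections. It preserves pullbacks of monomorphisms, finite coproducts and cofiltered limits.

*Proof.* Sub(A) is a complete distributive lattice. Let C ⊆ A, and let (D_j) be a codirected family of subobjects of A. Connected limits commute with binary coproducts, because 𝒦/2 ≃ 𝒦 × 𝒦. So the limit of the epimorphisms C + D_j → C ∪ D_j is an epimorphism

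$$C+\bigcap_j D_j\longrightarrow\bigcap_j(C\cup D_j).$$

Hence C ∪ − preserves codirected intersections as well as finite ones, and Sub(A)^op is a frame.

Inverse image preserves intersections and finite unions, so it is a frame map. In the reversed order its right adjoint |f|_∗ is direct image. The assertions about monomorphisms hold because Sub(C) = ↓C for C ⊆ A. The assertions about epimorphisms and coproducts hold because inverse image along an epimorphism is injective and Sub(A + B) = Sub(A) × Sub(B).

Let A = lim A_i be a limit over a cofiltered category 𝒟. By (L3), we must show that C ↦ (p_i[C]) is an order isomorphism from Sub(A) onto the families (C_i) with p_α[C_j] = C_i for all α: j → i. We claim that its inverse is (C_i) ↦ lim C_i.

Given C ⊆ A, the inclusion C → lim p_i[C] is a cofiltered limit of epimorphisms, so it is an isomorphism. Given a compatible family, the projection lim C_j → C_i is the limit of the epimorphisms C_j → C_i over the cofiltered category 𝒟/i. So its image is C_i. ∎

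Put X = |1|. Let 𝒦_loc be the full subcategory of subquotients of powers of 2. It is closed under subobjects, quotients, finite products and finite coproducts.

**Proposition 2.4.** The functor A ↦ (|A| → X) restricts to an equivalence 𝒦_loc ≃ **CH**(X). Moreover, 𝒦_loc is closed under small limits in 𝒦.

*Proof.* Products of locales are taken over X throughout.

*Step 1: powers of 2.* The comparison |2^n| → |2|^n is invertible for each finite cardinal n, since both sides are sums of 2^n copies of X. Passing to the cofiltered limit over all n → I shows that |2^I| → |2|^I is invertible.

Let 𝒦₀ consist of the subobjects of powers of 2. By Lemma 2.3, |−| sends 𝒦₀ into **CH**(X). For A ⊆ 2^I and B ⊆ 2^J, the product A × B is the intersection of their inverse images in 2^(I+J). Hence |A × B| = |A| × |B|. Equalisers are pullbacks of diagonals, so |−| preserves all finite limits in 𝒦₀.

*Step 2: quotients.* Let A → A′ be an epimorphism with A in 𝒦₀, and let E be its kernel pair. By Step 1, |E| is an equivalence relation on |A|. Let Q be its quotient in **CH**(X).

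In any pretopos, inverse image identifies the subobjects of a quotient with the saturated subobjects of the domain. Applying this in 𝒦 and in **CH**(X) shows that O|A′| and O(Q) are the same subframe of O|A|. Thus |A′| ≅ |A|/|E|, and |A′| lies in **CH**(X).

If B′ = B/F is another such quotient, then A′ × B′ = (A × B)/(E × F). Therefore

$$|A'\times B'|\cong(|A|\times|B|)/(|E|\times|F|)\cong|A'|\times|B'|.$$

As before, it follows that |−|: 𝒦_loc → **CH**(X) preserves finite limits.

*Step 3: the equivalence.* The functor is bijective on subobjects, so it is faithful, by considering equalisers. The graph of a morphism |A| → |B| is |R| for some R ⊆ A × B. The projection R → A is sent to an isomorphism. It is therefore monic, by faithfulness, and then invertible, by injectivity on subobjects. This proves fullness.

By Lemma 2.2 and Step 1, every Y in **CH**(X) is canonically of the form |A|/|E|, with A in 𝒦₀ and E ⊆ A × A. The relation E is an equivalence relation, because |−| preserves finite limits and reflects inclusions. By Step 2, Y ≅ |A/E|.

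Finally, the equivalence gives each object of 𝒦_loc a canonical presentation as a subquotient of a power of 2. Products in 𝒦 preserve monomorphisms and epimorphisms. So 𝒦_loc is closed under small products, and hence under small limits. ∎

### Proof of Theorem A

Part 1 follows from Lemmas 2.1 and 2.2 and Proposition 2.4. The map in part 3 is the unique frame map O(1) → O(X). It is bijective exactly when X ≅ 1, so part 3 follows.

For part 2, let Y = |1_𝓛|. By (L1), (L2) and Proposition 2.4, a locale map f: Y → X gives a morphism

$$\mathbf{CH}(X)\xrightarrow{\;Y\times_X-\;}\mathbf{CH}(Y)\simeq\mathcal L_{\rm loc}\subseteq\mathcal L .$$

Its action on subobjects of 1 recovers f.

Conversely, any morphism Φ: **CH**(X) → 𝓛 lands in 𝓛_loc, which we identify with **CH**(Y). Its action on subobjects consists of frame maps O(A) → O(ΦA). These are locale maps θ_A: ΦA → A, natural in A. Put f = θ₁, and consider the induced natural transformation ΦA → Y ×_X A.

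This transformation is invertible at 1, hence at 2, hence at every power 2^I. It is invertible at each C ⊆ 2^I, since ΦC = θ⁻¹(C) by the definition of θ. Both functors preserve quotients of equivalence relations, so it is invertible everywhere.

Likewise, a natural automorphism of Φ is the identity at 1, at 2, at powers of 2, and at their subquotients. ∎

For a localic groupoid G, let **CH**(G) be the category of objects of **CH**(G₀) equipped with a G-action.

**Corollary 2.5.** The following are equivalent for a category 𝒦.

1. 𝒦 ≃ **CH**(G) for a localic groupoid G whose source map is proper and separated.
2. 𝒦 is a pro-exact pretopos, and there is an epimorphism P → 1 such that 𝒦/P is localic.

*Proof.* Assume 1. Pullback functors are morphisms, so the limits, finite sums, images and quotients of **CH**(G) are computed in **CH**(G₀). Hence **CH**(G) is pro-exact. Let P be G₁ with the translation action. Then P → 1 is epic, and restriction to identity arrows gives **CH**(G)/P ≃ **CH**(G₀).

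Assume 2. The slice 𝒦/P is pro-exact, so |−|: 𝒦/P → **CH**(|P|) is an equivalence. It carries the groupoid P × P ⇉ P to a localic groupoid G with proper separated source map. It also identifies the actions of P × P ⇉ P in 𝒦 with **CH**(G). Epimorphisms in a pretopos are effective descent morphisms, so this category of actions is equivalent to 𝒦. ∎

## 3. The elementary theory

In this section and the next we work in ZFC. Fix a model 𝒞.

### Points, topologies and ultrafilters

This preliminary material follows ideas of [3, 17, 18].

By (W), every non-initial object has a point, and 1 has exactly two subobjects. So Hom(1, −) preserves epimorphisms, finite unions and finite coproducts. Also by (W), every object is a quotient of a copower of 1.

An exact category with a regular projective regular generator that has all copowers is monadic over **Set** [21]. Thus 𝒞 is the category of algebras for the monad TS = Hom(1, S·1). We identify objects with their sets of points.

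The subobjects of an object are the closed sets of a T₁ topology. Morphisms are continuous and closed. The topology of a product object may be finer than the product topology.

For A ⊆ S, the object TS is the disjoint union of TA and T(S∖A), and similarly for any finite partition. Hence each t ∈ TS determines an ultrafilter

$$U_t=\{A\subseteq S: t\in TA\}.$$

A family (x_s) of points of an object X, indexed by S, extends to a morphism TS → X. Write lim_t x_s for its value at t. Morphisms preserve these operations, and a set is closed exactly when it is closed under them.

If a closed set contains x_s for U_t-almost all s, then it contains lim_t x_s. So lim_t x_s is a topological limit of (x_s) along U_t. In the object 𝒫(I) = 2^I this gives

$$\lim\nolimits_t C_s=\{i\in I:\ i\in C_s\text{ for }U_t\text{-almost all }s\}. \tag{2}$$

Since the sets TA are clopen, it also shows that t ↦ U_t is a monad morphism from T to the ultrafilter monad β.

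From now on, regular cardinals are infinite. Let Σ be the class of regular cardinals μ for which some t ∈ Tμ has U_t uniform, that is, containing no bounded set. By naturality of t ↦ U_t:

> (3) If μ is regular and μ ∉ Σ, then every U_t is μ-indecomposable.

We will use the following consequence.

> (4) If μ is regular and μ ∉ Σ, then the union of an increasing chain (F_α), α < μ, of closed sets is closed.

Indeed, if every x_s lies in the union, then by (3) a single F_α contains U_t-almost all of them.

**Lemma 3.1.**

1. If every U_t is principal, then 𝒞 ≃ **Set**.
2. If Σ contains all regular cardinals, then every object is compact, 𝒞 is pro-exact and satisfies (M), and T → β is surjective.
3. If (H) holds, then T → β is injective.

If the hypotheses of both 2 and 3 hold, then 𝒞 ≃ **KH**.

*Proof.* 1. If {s} ∈ U_t, then t ∈ T{s} = {s}. So T is the identity monad.

2. A space is compact if every decreasing chain (F_α) of non-empty closed sets, indexed by a regular cardinal μ, has non-empty intersection. Choose x_α ∈ F_α, and choose t ∈ Tμ with U_t uniform. Then lim_t x_α lies in every F_α.

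A cofiltered limit of non-empty objects is now non-empty. Indeed, it is cut out of their product, a compact object, by closed conditions with the finite intersection property. Applying this to fibres proves pro-exactness. By compactness of fibres, the intersection of a chain of subobjects mapping onto B still maps onto B. So (M) follows from Zorn's lemma.

For an ultrafilter U on S, any point t of ⋂{TA : A ∈ U} has U_t = U. Such a point exists by compactness.

3. For distinct t, t′ ∈ TS, take closed sets with F ∪ G = TS, t ∉ G and t′ ∉ F. Let A = S ∩ F. Then TA ⊆ F and T(S∖A) ⊆ G. Hence t ∈ TA and t′ ∉ TA.

The last assertion follows from Manes' theorem that the β-algebras are the compact Hausdorff spaces [13]. ∎

### The dichotomy

**Proposition 3.2.** If (M) holds and some U_t is non-principal, then Σ contains all regular cardinals.

*Proof.* Fix t ∈ TJ with U_t non-principal. Suppose that μ is regular and μ ∉ Σ. Then Tμ is the union of the clopen sets Tα for α < μ.

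In 𝒫(μ × J) consider the closed sets Y_α = 𝒫(α × J). Their union Y is closed by (4). Each Y∖Y_α is dense in Y, because for C ∈ Y_α formula (2) gives

$$C=\lim\nolimits_t\,\bigl(C\cup\{(\alpha,j)\}\bigr).$$

Define

$$Z=\{(C,v)\in Y\times T\mu:\ \text{for all }\alpha<\mu,\ v\in T\alpha\Rightarrow C\in Y_\alpha\}.$$

This is the intersection of the closed sets (Y × T(μ∖α)) ∪ (Y_α × Tμ), so it is closed. The projection Z → Y is onto, since C ∈ Y_γ implies (C, γ) ∈ Z.

Let Z′ ⊆ Z be any closed set that projects onto Y. It is non-empty, so it meets Y × Tα for some α. Hence

$$Z''=Z'\cap\bigl(Y\times T(\mu\setminus\alpha)\bigr)$$

is a proper closed subset of Z′. The points removed all lie over Y_α, so the image of Z″ contains the dense set Y∖Y_α. That image is closed, so it is Y. Thus no such Z′ is minimal, contradicting (M). ∎

**Proof of Theorem B.** Both **Set** and **KH** are models satisfying (H) and (M), and they are not equivalent. The remaining assertions follow from Lemma 3.1 and Proposition 3.2. ∎

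**Example 3.3** (axiom (H) is needed). Suppose a monad T on **Set** preserves finite coproducts and satisfies T1 = 1. Then its algebras form a model: the category is exact, finite coproducts are disjoint unions, and 1 is free on one generator.

Let TS consist of the maps t: ℕ^S → ℕ that send constant families to their value and factor through the ultrapower ℕ^S/U for some ultrafilter U on S. Necessarily U = U_t. These operations include the projections and are closed under substitution, so they form a monad of the above kind.

Every ultrafilter occurs as some U_t, since the diagonal ℕ → ℕ^S/U has a retraction. So (M) holds by Lemma 3.1. A non-principal ultrafilter on ω admits several retractions, so T → β is not injective. This model is therefore neither **Set** nor **KH**.

## 4. Separation and large cardinals

Fix a model satisfying (H). The passage below from a continuous function on a Cantor cube to a submeasure is adapted from work on Mazur's problem about sequentially continuous functions; see [2].

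**Proposition 4.1.** Every regular μ ∉ Σ carries a uniform ultrafilter that is ρ-indecomposable for all ρ ∈ Σ.

*Proof.* *Step 1: a Urysohn function.* Axiom (H) says that every object is a Hausdorff space. In fact every object is normal. Given disjoint non-empty closed sets F and G, take the quotient by the equivalence relation Δ ∪ F² ∪ G², separate the two resulting points, and pull back.

The ideal of bounded sets is closed in 𝒫(μ), by (4). Symmetric difference △ is a morphism, so "C △ D is bounded" is a closed equivalence relation. Apply Urysohn's lemma to its quotient. We obtain a continuous f: 𝒫(μ) → [0,1] with f(∅) = 0 and f(μ) = 1 that is unchanged by bounded modifications of its argument. By continuity,

$$f(\lim\nolimits_t C_s)=\lim\nolimits_{U_t}f(C_s).$$

*Step 2: a submeasure.* Put

$$\nu(A)=\sup\{|f(C)-f(D)|: C\mathbin\triangle D\subseteq A\}.$$

Then ν is monotone and subadditive, it vanishes on bounded sets, and ν(μ) = 1. We claim that

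$$\lim\nolimits_t A_s=\varnothing\quad\Longrightarrow\quad\lim\nolimits_{U_t}\nu(A_s)=0. \tag{5}$$

Choose C_s and D_s with C_s △ D_s ⊆ A_s and |f(C_s) − f(D_s)| ≥ ν(A_s)/2. By (2), lim_t C_s = lim_t D_s. So f(C_s) − f(D_s) tends to 0 along U_t, which proves (5).

*Step 3: an ideal.* We find a proper ideal N on μ, containing the bounded sets, such that for every S and every t ∈ TS,

$$\lim\nolimits_t A_s=\varnothing\quad\Longrightarrow\quad A_s\in N\text{ for }U_t\text{-almost all }s. \tag{6}$$

If ω ∉ Σ, then every U_t is countably complete by (3). In that case N = {A : ν(A) = 0} satisfies (6), by (5).

Suppose that ω ∈ Σ, and fix t ∈ Tω with U_t non-principal. The formula d(A,B) = ν(A △ B) defines an invariant pseudometric on the group (𝒫(μ), △). For any sequence (A_n), put A = lim_t A_n. Then lim_t (A_n △ A) = ∅, so A is a d-cluster point of the sequence, by (5). The associated metric group is therefore compact. It is abelian of exponent 2, and non-trivial because ν(μ) = 1.

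Continuous characters separate the points of a compact abelian group [6, 22.17]. So there is a non-trivial d-continuous homomorphism χ: 𝒫(μ) → {±1}. Put

$$N=\{A:\chi(B)=1\text{ for all }B\subseteq A\}.$$

This is a proper ideal. By continuity of χ and monotonicity of ν, it contains {A : ν(A) < ε} for some ε > 0. So it contains the bounded sets, and (5) gives (6).

*Step 4: the ultrafilter.* Let W be an ultrafilter on μ disjoint from N. It is uniform. Given ρ ∈ Σ and g: μ → ρ, choose t ∈ Tρ with U_t uniform, and put A_α = {ξ : g(ξ) ≥ α}. By (2), lim_t A_α = ∅. So some A_α lies in N, and g is bounded on its complement, which belongs to W. ∎

### Proof of Theorem C(1)

Recall that an ultrafilter is κ-complete if and only if it is ρ-indecomposable for every regular ρ < κ.

Suppose the model is neither **Set** nor **KH**. By Lemma 3.1, Σ omits some regular cardinal. Also Σ is non-empty, since otherwise (3) would make every U_t principal.

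So Σ and its complement partition the regular cardinals into two non-empty classes. Each cardinal in either class carries a uniform ultrafilter that is indecomposable at every cardinal of the other class. For members of Σ this is (3), and for the others it is Proposition 4.1.

Let κ be the least regular cardinal that is not in the same class as ω. If λ is in the class of κ, then its ultrafilter is indecomposable at every regular ρ < κ, so it is κ-complete. Otherwise its ultrafilter is κ-indecomposable. Taking λ = κ shows that κ is measurable. ∎

### Proof of Theorem C(2)

Let κ be strongly compact. This means that κ is uncountable and regular, and that every proper κ-complete filter extends to a κ-complete ultrafilter. The κ-complete ultrafilters form a submonad T of β that preserves finite coproducts. (See [14] for submonads of β in general.) Its algebras form a model, as in Example 3.3. This model is neither **Set** nor **KH**, because Tκ has a non-principal element and Tω has none.

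We verify (H) by adapting Manes' argument [13]. Let (X, ξ) be an algebra. The closure of A ⊆ X is ξ[TA]. A union of fewer than κ closed sets is closed, by κ-completeness.

Suppose that a and b have no disjoint neighbourhoods. Their neighbourhoods then generate a proper κ-complete filter, which extends to some W ∈ TX. Every A ∈ W has a in its closure. So the sets

$$TA\cap\xi^{-1}(a),\qquad A\in W,$$

are non-empty, and they generate a proper κ-complete filter on TX. Extend it to 𝒲 ∈ TTX.

The multiplication of T sends 𝒲 to W, while Tξ sends 𝒲 to the principal ultrafilter at a. The algebra laws give ξ(W) = a. By symmetry ξ(W) = b, so a = b. ∎

## 5. Compact ordered spaces and locales

We use the internal language of poset-enriched pretoposes from [16, §3]. In particular, quotients by congruences are coinserters, and binary coproducts have mutually incomparable summands.

For an ordinary pretopos 𝓔, the category Ord(𝓔) is a poset-enriched pretopos. Its conical limits, surjections and finite sums are computed on underlying objects. Its subobjects are those of the underlying object, with the induced order. The quotient by a congruence R is obtained by dividing by R ∩ R^op. See [1] for the relation between Ord(𝓔) and exact completions, of which the next lemma is an instance.

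Call an object of a poset-enriched pretopos 𝒦 *discrete* if its order is equality. Discrete objects are closed under conical limits, subobjects and finite sums, and monomorphisms between them are embeddings. An equivalence relation on a discrete object is a congruence, and its quotient is discrete. So the discrete objects form an ordinary pretopos 𝒦_d, with the same subobjects and surjections as in 𝒦.

**Lemma 5.1** (constructive). If every object of 𝒦 is covered by a discrete object, then 𝒦 ≃ Ord(𝒦_d).

*Proof.* Send an internal poset (D, R) to the quotient D/R in 𝒦. The map q: D → D/R is a surjection with lax kernel R. It is monic because R is antisymmetric. By the coinserter property this defines a functor, which preserves and reflects the order on morphisms.

Given h: D/R → D′/R′, the relation h(q(x)) = q′(y) is total because q′ is surjective, and single-valued because q′ is monic. It is therefore the graph of a map D → D′. This map is monotone and induces h. So the functor is full.

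Finally, let D → A be a surjection with D discrete. Dividing D by the kernel pair gives a surjective monomorphism D′ → A with D′ discrete. Its lax kernel R′ is a partial order, and A ≅ D′/R′. ∎

### Proof of Theorem D

*Part 1.* The conditions hold in Ord(**CH**(X)) by Theorem A, since each internal poset is covered by its underlying discrete object. Conversely, suppose they hold in 𝒦. Subobjects of powers of 1 + 1 are discrete, so Lemma 5.1 applies. Moreover 𝒦_d is a localic pro-exact pretopos. Theorem A gives 𝒦 ≃ Ord(**CH**(X)).

*Part 2.* By [16, §§4–5], 𝒦 is well-pointed and 1 has exactly two subobjects. The proof of Lemma 3.1(3) then shows that any two distinct points of S·1 lie in different summands of some decomposition A·1 + (S∖A)·1. Hence they are incomparable. By well-pointedness, S·1 is discrete.

These copowers cover every object. So 𝒦 ≃ Ord(𝒦_d), and 𝒦_d is a model satisfying (H). It satisfies (M) if 𝒦 does. By Theorem B or Theorem C, 𝒦_d is equivalent to **Set** or **KH**. Thus 𝒦 is equivalent to **Pos** or **KOrd**.

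*Part 3.* A non-empty compact ordered space has a maximal point, by compactness and Zorn's lemma.

Conversely, suppose that every non-empty object has a maximal point. As in part 2, 𝒦 ≃ Ord(𝒦_d), where 𝒦_d is a model satisfying (H). Suppose some regular μ does not belong to its class Σ. By (4), the bounded subsets of μ form a subobject of 2^μ. Ordered by inclusion, this is a non-empty internal poset with no maximal point, a contradiction. So Σ contains all regular cardinals. Lemma 3.1 gives 𝒦_d ≃ **KH**, and hence 𝒦 ≃ **KOrd**. ∎

## References

Set-theoretic terminology follows [11].

1. V. Aravantinos-Sotiropoulos, *The exact completion for regular categories enriched in posets*, J. Pure Appl. Algebra 226 (2022); arXiv:2101.10989.
2. B. Balcar and M. Hušek, *Sequential continuity and submeasurable cardinals*, Topology Appl. 111 (2001).
3. R. Börger, *Coproducts and ultrafilters*, J. Pure Appl. Algebra 46 (1987).
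4. C. Borlido, P. Karazeris, L. Reggio and K. Tsamis, *Filtral pretoposes and compact Hausdorff locales*, arXiv:2306.11169.
5. A. M. Gleason, *Projective topological spaces*, Illinois J. Math. 2 (1958).
6. E. Hewitt and K. A. Ross, *Abstract Harmonic Analysis I*, Springer, 1963.
7. P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.
8. A. Joyal and M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 309 (1984).
9. P. Karazeris and K. Tsamis, *Regular and effective regular categories of locales*, Cah. Topol. Géom. Différ. Catég. 62 (2021).
10. J. Ketonen, *Strong compactness and other cardinal sins*, Ann. Math. Logic 5 (1972).
11. A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
12. F. W. Lawvere, *An elementary theory of the category of sets*, Proc. Nat. Acad. Sci. USA 52 (1964).
13. E. Manes, *A triple theoretic construction of compact algebras*, Lecture Notes in Math. 80, Springer, 1969.
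14. E. Manes, *Monads in topology*, Topology Appl. 157 (2010).
15. G. Manuell and J. L. Wrigley, *Generic bundles over a localic category*, arXiv:2605.20407.
16. J. Marquès and L. Reggio, *Poset-enriched pretoposes and compact ordered spaces*, arXiv:2508.09944.
17. V. Marra and L. Reggio, *A characterisation of the category of compact Hausdorff spaces*, Theory Appl. Categ. 35 (2020); arXiv:1808.09738.
18. G. Richter, *Axiomatizing the category of compact Hausdorff spaces*, in *Category Theory at Work*, Heldermann, 1991.
19. C. F. Townsend, *Preframe Techniques in Constructive Locale Theory*, PhD thesis, Imperial College, 1996.
20. J. J. C. Vermeulen, *Proper maps of locales*, J. Pure Appl. Algebra 92 (1994).
21. E. M. Vitale, *On the characterization of monadic categories over Set*, Cah. Topol. Géom. Différ. Catég. 35 (1994).
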